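# A short proof of spectral invariance for non-smooth pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Pfeuffer proved that if a pseudodifferential operator of order zero with sufficiently regular Hölder coefficients is invertible on one Bessel potential space, then its inverse is again a pseudodifferential operator. We give a short proof of a stronger statement. The symbol of the inverse is given by an explicit formula, which follows from Fourier inversion and integration by parts.

## 1. Introduction

### Notation

We work on $\mathbb R^n$ and write $D=-i\partial$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $e_\xi(x)=e^{ix\cdot\xi}$ and
$$a(x,D)u(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}a(x,\xi)\hat u(\xi)\,d\xi,\qquad u\in\mathcal S .$$
For $1<q<\infty$, let $H^t_q=\langle D\rangle^{-t}L^q$. The space $W^{k,q}_{\rm uloc}$ has the norm $\sup_y\|f\|_{W^{k,q}(B_1(y))}$. When $q$ is fixed, we write $H^t=H^t_q$, and $W^k=W^{k,q}=H^k$ for $k\in\mathbb N_0$.

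Let $X$ be either the Hölder space $C^\sigma$, with $\sigma>0$ not an integer, or $W^{k,q}_{\rm uloc}$, with $k>n/q$. The class $XS^\mu_{\rho,0}(N)$ consists of the functions $a$ such that
$$\|\partial_\xi^\alpha a(\cdot,\xi)\|_X\le C_\alpha\langle\xi\rangle^{\mu-\rho|\alpha|}\qquad(|\alpha|\le N).$$
The mixed derivatives $\partial_x^\beta\partial_\xi^\alpha a$, taken in any order, are required to be continuous for $|\alpha|\le N$ and $|\beta|<\sigma$, respectively $|\beta|<k-n/q$. We abbreviate
$$S(\sigma,N)=C^\sigma S^0_{1,0}(N).$$
For finite $N$ this is a Banach space, normed by the best constants $C_\alpha$.

### Known results

For smooth symbols, Beals [4] and Ueberberg [11] proved that the inverse of an invertible pseudodifferential operator of order zero is again pseudodifferential. The main theorem of [1] is the following non-smooth version.

**Theorem A** (Abels–Pfeuffer [1, Theorem 5.10]). *Let $1<q<\infty$ and $0<\tau<1$. Let $m,\hat m,M\in\mathbb N_0$ and $N\in\mathbb N\cup\{\infty\}$ satisfy*
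$$\hat m>n/q,\qquad n<M\le m-\hat m,\qquad N-M>\max(n/2,n/q).$$
*Let $p\in S(m+\tau,N)$, and suppose that $P=p(x,D)$ is invertible on $H^r_q$ for one $r$ with $|r|<m+\tau$. Then $P^{-1}=b(x,D)$ with*
$$b\in W^{\hat m,q}_{\rm uloc}S^0_{1,0}(M-n-2).$$
*If $M-n-2>n/\tilde q$ for some $\tilde q\in(1,2]$, then $P^{-1}$ is bounded on $L^{q_1}$ for all $q_1\in[\tilde q,\infty)\cup\{q\}$.*

The proof in [1] rests on the commutator characterization of [2]. That characterization uses a regularization of the operator, the Schwartz kernel theorem, oscillatory integrals with non-smooth amplitudes, a reduction of double symbols, and a compactness argument. It is refined in [1] by means of vector-valued uniformly local Sobolev spaces. Difference quotients, duality and interpolation are then used to change the Sobolev index.

I know of no other proof of Theorem A. The later paper [3] shows that invertibility is independent of the space, by Fredholm theory and the smooth theorem. It requires slowly varying symbols that are smooth in $\xi$ and have a limit as $|x|\to\infty$, and its authors note that it does not cover Theorem A. The alternative proofs of Beals' criterion in [5, 8] concern smooth symbols and $L^2$.

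### What is new

We prove Theorem A without the machinery just listed and without the smooth theorem. Put
$$\nu=\nu(q)=\text{the least integer}>\max(n/2,n/q),\qquad d=\text{the least even integer}>n/q .$$
Since $q>1$, we have $\nu\le n$ and $d\le n+1$.

**Theorem 1.** *Let $1<q<\infty$, $m\in\mathbb N_0$, $0<\tau<1$ and $\nu\le N<\infty$. Let $p\in S(m+\tau,N)$, and suppose that $P=p(x,D)$ is invertible on $H^r_q$ for one $r$ with $|r|<m+\tau$.*

*(a) $P$ is invertible on $H^t_q$ whenever $|t|<m+\tau$.*

*(b) If $m>n/q$ and $N\ge\nu+d$, then $P^{-1}=b(x,D)$ on $\mathcal S$. The derivatives $\partial_x^\beta\partial_\xi^\alpha b$ are continuous for $|\beta|<m-n/q$ and $|\alpha|\le N-\nu-d$. For $j,k\in\mathbb N_0$,*
$$\|\partial_\xi^\alpha b(\cdot,\xi)\|_{W^{k,q}_{\rm uloc}}\le C\langle\xi\rangle^{-j}\qquad\text{if }\ j\le|\alpha|\le N-\nu-d\ \text{ and }\ j+k\le m. \tag{1}$$

Under the hypotheses of Theorem A this gives
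$$b\in W^{\hat m+d,q}_{\rm uloc}S^0_{1,0}(M-d),$$
which is more regularity in both variables. The main simplification is the formula
$$b(x,\xi)=e^{-ix\cdot\xi}\,(1-\Delta_\xi)^{d/2}\Big[P^{-1}\big(e_\xi\langle\cdot\rangle^{-d}\big)(x)\Big],$$
which replaces the characterization theorem.

### Tools and credit

We use Mikhlin's multiplier theorem, the Sobolev embedding theorem, and the standard boundedness theorem of Marschall [9, Theorems 2.7 and 4.2]:

**(B)** *If $1<q<\infty$, $\sigma>0$ is not an integer and $|t|<\sigma$, then*
$$\|a(x,D)\|_{H^t_q\to H^t_q}\le C\|a\|_{S(\sigma,\nu(q))}\qquad\text{for all }a\in S(\sigma,\nu(q)).$$

The bound by the symbol norm follows from boundedness for each $a$ by the closed graph theorem. Theorem (B) is what defines $P$ on $H^r_q$ in Theorem A, and it is an input to [1] as well. It says nothing about inverses.

Differentiating a conjugated inverse is the classical idea of Beals [4] and Cordes [7]. Testing an operator on modulated translates of a Schwartz function is used in [2], following [11], where it leads to a double symbol. We test on the reciprocal of a polynomial instead. The resulting formula is related to Cordes' recovery of a symbol on $L^2$ by fundamental solutions [7, 10]. Section 2 conjugates by a slowly varying weight, in the spirit of Combes and Thomas [6].

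## 2. Changing the Sobolev index

**Proof of Theorem 1(a).** Given $t$, choose $\varepsilon\in(0,\tau)$ with $|r|,|t|<\sigma:=m+\tau-\varepsilon$. Then choose $\theta\in(0,\varepsilon)$ with $t-r\in\theta\mathbb Z$. It suffices to show that, whenever $s$ and $s+\theta$ lie in $(-\sigma,\sigma)$, invertibility on $H^s$ is equivalent to invertibility on $H^{s+\theta}$.

We first show that $K=[\,|D|^\theta,P\,]$ is bounded on $H^s$ for all $|s|<\sigma$. Let $U_hu=u(\cdot+h)$. Then
$$[U_h,P]=p_h(x,D)U_h,\qquad p_h(x,\xi)=p(x+h,\xi)-p(x,\xi).$$
Every $f\in C^\tau$ satisfies
$$|(U_hf-f)(x)-(U_hf-f)(x')|\le2\|f\|_{C^\tau}\min(|h|,|x-x'|)^\tau\le2\|f\|_{C^\tau}|h|^\varepsilon|x-x'|^{\tau-\varepsilon}.$$
Applied to the derivatives of $p$, this gives $\|p_h\|_{S(\sigma,\nu)}\le C\min(1,|h|^\varepsilon)$. By (B),
$$\|[U_h,P]\|_{H^s\to H^s}\le C\min(1,|h|^\varepsilon). \tag{2}$$

Since $0<\theta<1$, the integral $\int(1-e^{ih\cdot\xi})|h|^{-n-\theta}dh$ converges absolutely. By rotation and scaling, it is a positive multiple of $|\xi|^\theta$. Hence
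$$|D|^\theta v=c\int(v-U_hv)\,|h|^{-n-\theta}\,dh .$$
For any real $s$ and $v\in H^s$, this integral converges in $H^{s-1}$, because $\|v-U_hv\|_{H^{s-1}}\le C\min(1,|h|)\|v\|_{H^s}$. Taking $v=u\in\mathcal S$ and $v=Pu$, we obtain
$$Ku=-c\int[U_h,P]u\;|h|^{-n-\theta}\,dh .$$
As $0<\theta<\varepsilon$, estimate (2) shows that $K$ is bounded on $H^s$ for $|s|<\sigma$.

Now let $\Lambda=\lambda+|D|^\theta$ with $\lambda>0$. By Mikhlin's theorem, $\Lambda:H^{s+\theta}\to H^s$ is an isomorphism. The multiplier $\lambda\Lambda^{-1}$ is a dilate of $(1+|D|^\theta)^{-1}$, so $\Lambda^{-1}$ has norm $O(1/\lambda)$ on every $H^s$. If $s,s+\theta\in(-\sigma,\sigma)$, the identity $\Lambda P-P\Lambda=K$ extends by density to $H^{s+\theta}$. Therefore
$$\Lambda P\Lambda^{-1}=P+K\Lambda^{-1}\ \text{ on }H^s,\qquad \Lambda^{-1}P\Lambda=P-\Lambda^{-1}K\ \text{ on }H^{s+\theta}.$$
Both perturbations have norm $O(1/\lambda)$. For large $\lambda$, the first identity and a Neumann series carry invertibility from $H^s$ to $H^{s+\theta}$. The second identity carries it from $H^{s+\theta}$ to $H^s$. ∎

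The spaces $H^t$ are nested, so the inverses agree on their common domains. We denote them all by $A$.

## 3. Conjugating the inverse by plane waves

Assume from now on that $m>n/q$. For an operator $T$, put $T_\xi=e_{-\xi}Te_\xi$. Then $a(x,D)_\xi=a(x,D+\xi)$ and $A_\xi=P_\xi^{-1}$.

**Lemma 2.** *For $g\in W^m$, the map $\xi\mapsto A_\xi g$ is $C^{N-\nu}$ with values in $W^m$, and*
$$\|\partial_\xi^\alpha A_\xi g\|_{W^k}\le C\langle\xi\rangle^{-j}\|g\|_{W^m}\qquad\text{if }\ j\le|\alpha|\le N-\nu\ \text{ and }\ j+k\le m .$$

**Proof.** Say that a family of operators $T_\xi$ has *decay $l$* if
$$\|T_\xi\|_{W^{k+j}\to W^k}\le C\langle\xi\rangle^{-j}\qquad\text{for all }j,k\in\mathbb N_0\text{ with }j\le l,\ j+k\le m .$$
Decays add under composition, since any $j\le l_1+l_2$ can be written as $j_1+j_2$ with $j_1\le l_1$ and $j_2\le l_2$.

*Step 1. If $a\in S(k+\tau,\nu)$, then $a(x,D+\xi)$ is bounded on $W^k$, uniformly in $\xi$.*

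For $k=0$ this is (B), because multiplication by $e_\xi$ is an isometry of $L^q$. The general case follows by induction from
$$\partial_i\,a(x,D+\xi)=a(x,D+\xi)\,\partial_i+(\partial_{x_i}a)(x,D+\xi). \tag{3}$$
For $k\ge1$, this identity holds on $\mathcal S$ and hence on $W^1$.

*Step 2. $A_\xi$ has decay $0$.*

Its norm on $L^q$ does not depend on $\xi$. By Theorem 1(a), it preserves $W^1$. We may therefore multiply (3), with $a=p$, by $A_\xi$ on both sides:
$$\partial_iA_\xi=A_\xi\partial_i-A_\xi\,(\partial_{x_i}p)(x,D+\xi)\,A_\xi\qquad\text{on }W^1 .$$
Step 1 and induction on $k$ now bound $A_\xi$ uniformly on $W^k$ for $k\le m$.

*Step 3. For $|\alpha|\le N-\nu$, the family $P^{(\alpha)}_\xi:=(\partial_\xi^\alpha p)(x,D+\xi)$ has decay $|\alpha|$.*

For $l\le|\alpha|$, the symbol $a_{i,l}(x,\eta)=\eta_i^l\,\partial_\eta^\alpha p(x,\eta)$ lies in $S(m+\tau,\nu)$. Writing $\xi_i=(D_i+\xi_i)-D_i$, we get for $j\le|\alpha|$
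$$\xi_i^{\,j}P^{(\alpha)}_\xi=\sum_{l=0}^j\binom jl\,a_{i,l}(x,D+\xi)\,(-D_i)^{j-l}.$$
By Step 1, the right side is uniformly bounded from $W^{k+j}$ to $W^k$, and so is $P^{(\alpha)}_\xi$ itself. Since $\langle\xi\rangle^j\le C(1+\sum_i|\xi_i|^j)$, the claim follows.

*Step 4. Differentiation.*

The families $A_\xi$ and $P_\xi^{(\alpha)}$ are strongly continuous on $W^m$, because multiplication by $e_\xi$ is. For $u\in\mathcal S$, differentiation under the integral gives
$$\partial_\xi^\alpha(P_\xi u)(x)=P_\xi^{(\alpha)}u(x).$$
Integrated along line segments in $\xi$, these identities extend by density to all $u\in W^m$. Thus $P_\xi$ is strongly $C^{N-\nu}$ on $W^m$, with derivatives $P^{(\alpha)}_\xi$.

From $A_\eta-A_\xi=-A_\eta(P_\eta-P_\xi)A_\xi$ we obtain, in the strong sense,
$$\partial_{\xi_i}A_\xi=-A_\xi(\partial_{\xi_i}P_\xi)A_\xi .$$
All these families are uniformly bounded on $W^m$, so the product rule applies. By induction, $A_\xi$ is strongly $C^{N-\nu}$, and $\partial^\alpha_\xi A_\xi$ is a linear combination of products
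$$A_\xi P_\xi^{(\alpha^1)}A_\xi\cdots P_\xi^{(\alpha^l)}A_\xi,\qquad \alpha^1+\dots+\alpha^l=\alpha .$$
By Steps 2 and 3, each product has decay $|\alpha|$. ∎

## 4. A formula for the symbol

Let $w(x)=\langle x\rangle^d$, which is a polynomial because $d$ is even. Put
$$w_y(x)=w(x-y),\qquad g_y=1/w_y .$$
Since $dq>n$, the function $g_y$ lies in every $W^l$, with norm independent of $y$.

**Lemma 3.** *Let $m>n/q$ and $d\le J<\infty$, and let $T:W^l\to W^m$ be bounded for some $l$. Suppose that, for each $y$, the map $\xi\mapsto f_y(\cdot,\xi):=T_\xi g_y$ is $C^J$ with values in $W^m$, and that its derivatives of order at most $J$ are polynomially bounded. Then*
$$b(x,\xi):=w_y(x+D_\xi)f_y(x,\xi)=\sum_{|\gamma|\le d}\frac{(\partial^\gamma w)(x-y)}{\gamma!}\,D_\xi^\gamma f_y(x,\xi) \tag{4}$$
*does not depend on $y$, and $T=b(x,D)$ on $\mathcal S$. For $|\alpha|\le J-d$, the derivatives $\partial_x^\beta\partial_\xi^\alpha b$ with $|\beta|<m-n/q$ are continuous, and for $k\le m$,*
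$$\|\partial_\xi^\alpha b(\cdot,\xi)\|_{W^{k,q}_{\rm uloc}}\le C\sup_y\max_{|\gamma|\le d}\|\partial_\xi^{\alpha+\gamma}f_y(\cdot,\xi)\|_{W^k}. \tag{5}$$

**Proof.** Let $u\in\mathcal S$. Fourier inversion applied to $w_yu$ gives
$$u=(w_yu)\,g_y=(2\pi)^{-n}\int\big(w_y(-D_\xi)\hat u\big)(\xi)\;e_\xi g_y\,d\xi .$$
The integral converges in $W^l$, since $\|e_\xi g_y\|_{W^l}\le C\langle\xi\rangle^l$. Point evaluation is continuous on $W^m$. We may therefore apply $T$, evaluate at $x$, and integrate by parts:
$$\begin{aligned}
Tu(x)&=(2\pi)^{-n}\int\big(w_y(-D_\xi)\hat u\big)(\xi)\;e^{ix\cdot\xi}f_y(x,\xi)\,d\xi\\
&=(2\pi)^{-n}\int\hat u(\xi)\,e^{ix\cdot\xi}\;w_y(x+D_\xi)f_y(x,\xi)\,d\xi .
\end{aligned}$$
Thus $T=b(x,D)$. For fixed $x$, these integrals determine the continuous, polynomially bounded function $b(x,\cdot)$. Hence $b$ does not depend on $y$.

The continuity statement follows from (4) and the Sobolev embedding. To estimate $b$ on the ball $B_1(y)$, use (4) with that same $y$. On this ball, the coefficients $(\partial^\gamma w)(x-y)$ and their derivatives are bounded independently of $y$. This gives (5). ∎

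## 5. Conclusion of the proof

**Proof of Theorem 1(b).** By Lemma 2 with $j=0$ and $k=m$, Lemma 3 applies to $T=A$ with $J=N-\nu$. If $j\le|\alpha|\le N-\nu-d$ and $j+k\le m$, then Lemma 2 bounds the right side of (5) by $C\langle\xi\rangle^{-j}$. This is (1). ∎

**Proof of Theorem A.** The hypotheses give $N\ge M+\nu$, so we may take $N=M+\nu$. They also give $M\ge n+1\ge d$ and $m>n/q$, so Theorem 1 applies.

For $|\alpha|\le M-d$, take $j=|\alpha|$ and $k=\hat m+d$ in (1). This is allowed because $j+k\le M+\hat m\le m$. We obtain
$$b\in W^{\hat m+d,q}_{\rm uloc}S^0_{1,0}(M-d).$$
Since $M-d\ge M-n-1$, this implies the first assertion.

By the Sobolev embedding on unit balls, $b\in S(\delta,M-d)$ for small $\delta>0$. Suppose that $M-n-2>n/\tilde q$ with $\tilde q\le2$, and let $q_1\ge\tilde q$. Then $M-d\ge\nu(q_1)$, so $b(x,D)$ is bounded on $L^{q_1}$ by (B). Boundedness on $L^q$ is Theorem 1(a) with $t=0$. ∎

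## 6. Further consequences

The proof of Theorem A is complete. The same argument also yields the equality of spectra, the characterization theorems and the $S^0_{0,0}$ theorem of [1]. We do not treat the variants for Sobolev coefficients in [1, §5.4], which allow other ranges of $r$.

**Corollary 4.** *Let $1<q,q_1<\infty$ and $p\in S(m+\tau,N)$, where*
$$m\ge\nu(q)+\nu(q_1),\qquad N\ge\nu(q)+\nu(q_1)+n+1 .$$
*Then $P=p(x,D)$ has the same spectrum on $L^q$ and on $L^{q_1}$.*

**Proof.** The hypotheses are symmetric in $q,q_1$ and are preserved when a constant is subtracted from $p$. So it suffices to show that invertibility on $L^q$ implies invertibility on $L^{q_1}$.

Estimate (1) with $k=\nu(q)$ gives $b\in S(\delta,\nu(q_1))$ for small $\delta>0$. Thus $P$ and $b(x,D)$ extend boundedly to both spaces. The extensions agree on $L^q\cap L^{q_1}$, in which $\mathcal S$ is dense. The two operators are inverse to each other on this intersection, and hence on $L^{q_1}$. ∎

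In the second part of Theorem A, every $q_1\ge\tilde q$ satisfies $M\ge\nu(q_1)+n+2$. Corollary 4 therefore contains [1, Corollary 5.11].

The next result contains [1, Theorems 4.6 and 4.7], which treat $\rho\in\{0,1\}$ and have $M-n-2$ in place of $M-d$. We write $\operatorname{ad}(X)T=XT-TX$.

**Corollary 5.** *Let $1<q<\infty$, $\mu\in\mathbb R$, $0\le\rho\le1$, $m>n/q$ and $M\ge d$. Let $T:\mathcal S\to\mathcal S'$ be linear. Suppose that*
$$T^{\alpha,\beta}=\operatorname{ad}(-ix)^\alpha\operatorname{ad}(D)^\beta T$$
*is bounded from $H_q^{\mu-\rho|\alpha|}$ to $L^q$ for $|\alpha|\le M$ and $|\beta|\le m$. Then $T=b(x,D)$ with $b\in W^{m,q}_{\rm uloc}S^\mu_{\rho,0}(M-d)$.*

**Proof.** Since the symbol is unique, we may assume $M<\infty$. For $g\in\mathcal S$, the product rule gives, in $\mathcal S'$,
$$\partial_\xi^\alpha T_\xi g=T^{\alpha,0}_\xi g,\qquad D^\beta T^{\alpha,0}_\xi g=\sum_{\gamma\le\beta}\binom\beta\gamma T^{\alpha,\gamma}_\xi D^{\beta-\gamma}g .$$
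For integers $l\ge|t|+n$, Peetre's inequality shows that $\eta\mapsto\langle\xi\rangle^{-t}\langle\xi+\eta\rangle^t\langle\eta\rangle^{-l}$ is a Mikhlin multiplier, uniformly in $\xi$. Hence
$$\|e_\xi g\|_{H^t}\le C\langle\xi\rangle^t\|g\|_{W^l}.$$
For large $l$, the family $T^{\alpha,0}_\xi:W^l\to W^m$ is therefore strongly continuous, with norm at most $C\langle\xi\rangle^{\mu-\rho|\alpha|}$. As in Step 4 of Lemma 2, the first identity extends by density to $g\in W^l$. Now apply Lemma 3. ∎

**Corollary 6** ([1, Theorem 5.1]). *Let $p\in C^\sigma S^0_{0,0}(\infty)$, and let $m$ be an integer with $n/2<m<\sigma-n/2$. If $P=p(x,D)$ is invertible on $L^2$, then $P^{-1}$ has a symbol in $W^{m,2}_{\rm uloc}S^0_{0,0}(\infty)$.*

**Proof.** Take $q=2$ and $A=P^{-1}$. Replace (B) by [9, Theorem 2.1]: if $s>n/2$ and $N>n/2$, then $a\mapsto a(x,D)$ maps $C^sS^0_{0,0}(N)$ boundedly into $\mathcal L(L^2)$. This applies to all $\partial_x^\beta\partial_\xi^\alpha p$ with $|\beta|\le m$.

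Since $\sigma-1>n/2$, it also shows that $[U_h,A]=-A[U_h,P]A$ has norm $O(|h|)$ on $L^2$. Thus $Au$ has bounded difference quotients when $u\in W^1$, so $A$ preserves $W^1$. Steps 1, 2 and 4 of Lemma 2 now show that every derivative of $A_\xi$ is uniformly bounded on $W^m$. Lemma 3 completes the proof. ∎
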